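\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
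\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\hH}{\hat{H}}
\renewcommand{\phi}{\varphi}

\title{\large Tame and domestic finite group schemes in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the finite group schemes with tame principal block over an algebraically
closed field of characteristic $2$, the one characteristic not covered by Farnsteiner's
classification. The domestic ones are listed explicitly, and their Auslander-Reiten
components are read off from McKay quivers. The part played by $SL(2)$ in odd
characteristic passes to the non-reduced group scheme $SO(3)$.
\end{abstract}

\section*{Introduction}
By Drozd's theorem, a finite-dimensional algebra over an algebraically closed field $k$ is
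representation-finite, tame or wild. Here \emph{tame} means that the algebra is
representation-infinite and that, for every $d$, finitely many one-parameter families
cover almost all indecomposable modules of dimension $d$. A tame algebra is \emph{domestic}
if the number of families needed is bounded, and of \emph{polynomial growth} if this number
is bounded by a polynomial in $d$. A basic problem about finite group schemes $G$ is to
recognize these properties from the structure of $G$. It is usually posed for the
principal block $\cB_0(G)$ of the group algebra $kG=k[G]^*$. This block only depends on
$G/G_{lr}$, where $G_{lr}$ is the largest linearly reductive normal subgroup scheme.

For finite groups the answer is due to Bondarenko and Drozd \cite{BD}: the characteristic
must be $2$, and the Sylow $2$-subgroups must be dihedral (the Klein four group included),
semidihedral or generalized quaternion. For group schemes in characteristic $p>2$, the
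infinitesimal case was settled by Farnsteiner and Skowro\'nski \cite{FS} and the general
case by Farnsteiner \cite{F06}, who also classified the domestic group schemes \cite{F12}.
All these groups are built around $SL(2)_1$. Kirchhoff \cite{K1,K2} then studied the
modules of the domestic ones and described their Auslander-Reiten components by McKay
quivers. In characteristic $2$ we only know of results on special classes, such as abelian
restricted Lie algebras (see \cite{Bl}) and the $2$-envelope of the three-dimensional
simple Lie algebra, which Andruskiewitsch, Bagio, Della Flora and Fl\^ores proved to be
tame (see \cite{ABDF}).

This paper solves the problem in characteristic $2$. Three difficulties arise there. The
simple Lie algebras have not been classified, solvable groups can be tame, and $G^0$ and
$G(k)$ can both contribute to the cohomology of a tame group. As in \cite{F06}, we work
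with complexity, separated quivers and McKay quivers. Section 1 collects the wildness
criteria. In Section 2 we show directly that only one non-commutative simple infinitesimal
group can occur. It is the Frobenius kernel $M$, of order $32$, of
\[SO(3):=\{g\in SL(3)\mid gg^{tr}=1\}.\]
This group scheme is not reduced, and its reduced part is isomorphic to $SL(2)$. We write
$L=k^3$ for its natural module.

Section 3 studies groups which have a \emph{core}. By this we mean a normal subgroup scheme
$K$ of one of the following two types:
\begin{itemize}
\item[(U)] $K$ is unipotent and $E:=H^1(K,k)$ is two-dimensional.
\item[(O)] $K$ is a central extension of $M$ by a unipotent group, and $H^1(K,k)=0$. In
this case we put $E:=H^1(K,L)$, which is again two-dimensional.
\end{itemize}
The factor group $H$ by the core acts on $E$, and the Yoneda product defines a submodule
\[F:=\ker\big(S^2E\rightarrow H^2(K,k)\big).\]
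We call a non-zero vector $\phi\in E$ \emph{special} if either $H$ is diagonalizable and
$\phi$ is a weight vector, or $\phi$ is fixed by a unipotent subgroup scheme of $H$ of
order two. Sections 4 and 5 contain the proofs of our main results, in which $G$ is any
finite group scheme over an algebraically closed field of characteristic $2$.

\begin{thmA}
The block $\cB_0(G)$ is tame if and only if $\bar G:=G/G_{lr}$ either is a constant group
with dihedral, semidihedral or generalized quaternion Sylow $2$-subgroups, or has a core
$K$ such that
\begin{enumerate}[label=(\roman*)]
\item $H=\bar G/K$ acts faithfully on $E$ and has a diagonalizable subgroup scheme of index
at most two, and
\item $\dim F\leq 1$, and $F$ does not contain the square of a special vector.
\end{enumerate}
\end{thmA}

\begin{thmB}
The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\cB_0(G)$ is domestic.
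\item $\cB_0(G)$ is tame of polynomial growth.
\item $G/G_{lr}$ is isomorphic to
\begin{enumerate}[label=(\alph*)]
\item a constant group whose Sylow $2$-subgroups are Klein four groups, or
\item $K\rtimes D$, where $K$ is $\alpha_2\times\alpha_2$, $\alpha_4$ or
$\alpha_2\times C_2$, and $D$ is diagonalizable and acts faithfully on $K$, or
\item $M\mu_{2n}\subseteq SO(3)$, where $n\geq1$ and $\mu_{2n}$ lies in a maximal torus of
$SL(2)$.
\end{enumerate}
\end{enumerate}
In this case the whole algebra $kG$ is domestic.
\end{thmB}

Theorem A describes the tame groups by a normal series. We do not enumerate the
isomorphism classes of the non-domestic ones. The vectors excluded in condition (ii) are
only the special ones, and as a result the core of a tame group can be wild
(Example \ref{examples}). This is related to the observation of Geiss and de la Pe\~na
\cite{GP} that a wild algebra can have a tame twofold covering in characteristic $2$.

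\section{Wildness criteria and normal subgroup schemes}
Throughout, $k$ is algebraically closed of characteristic $2$. The radical of an algebra is
denoted by $J$, and paths are written from left to right. We use the following known
results.
\begin{enumerate}[label=(A\arabic*)]
\item Factor algebras of non-wild algebras are non-wild. An algebra with $J^2=0$ is
non-wild if and only if its separated quiver is a union of Dynkin and Euclidean quivers,
and it is then domestic or representation-finite (cf.\ \cite[X.2]{ARS}).
\item If $I$ is a nilpotent ideal of $A$ and the degeneration
$\gr_IA=\bigoplus_iI^i/I^{i+1}$ is non-wild, then $A$ is non-wild \cite{Ge}.
\item Let a non-wild algebra be given by a quiver with relations which are homogeneous for
a $\Z^m$-grading of the arrows. Then every finite convex subcategory of the associated
covering is non-wild \cite{DS}. If this subcategory has no oriented cycles, its Tits form
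\[\sum_vd_v^2-\sum_{\text{arrows }v\to w}d_vd_w+\sum_{\text{minimal relations }v\to w}d_vd_w\]
is non-negative on all dimension vectors $d$ \cite{dlP}.
\item String algebras and clannish algebras are non-wild, and their one-parameter families
are described by bands \cite{BR,CB}. Suppose that two closed walks at the same vertex begin
with different letters and that all their concatenations are admissible words. Then the
number of bands grows exponentially with the length, so the algebra is not of polynomial
growth.
\item If $B\subseteq A$ is a separable extension and $B$ is non-wild, then so is $A$. The
same holds for the property of being domestic or representation-finite \cite{Pe}.
\end{enumerate}
Recall that in the quiver of a clannish algebra at most two arrows start and at most two
end at each vertex. Some loops are \emph{special} and satisfy a quadratic equation with two
distinct non-zero roots. All other relations are paths which neither start nor end with a
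special loop, nor contain its square. Every ordinary arrow has at most one successor and at
most one predecessor with which it does not form a relation. String algebras are those
without special loops.

We apply (A5) as follows. Let a finite group scheme $H$ act on an algebra $\Gamma$, and let
$U\subseteq H$ be such that $k$ is a direct summand of $\ind_U^Hk=kH\otimes_{kU}k$. Then
every $\Gamma\#kH$-module $X$ is functorially a summand of $X\otimes\ind_U^Hk$, which is
the module induced from the restriction of $X$ to $\Gamma\#kU$. Hence
$\Gamma\#kU\subseteq\Gamma\#kH$ is separable.

A non-empty quiver is \emph{$2$-regular} if exactly two arrows start and exactly two arrows
end at each vertex. Its separated quiver is then a disjoint union of cycles.

\begin{lem}\label{wild}
A basic algebra $A$ is wild in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item Its quiver is connected and properly contains a $2$-regular subquiver.
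\item Its quiver is $2$-regular with $n$ vertices, and $\dim J^2/J^3>2n$.
\item $A$ is a block of $\big(k[x,y]/(x^2,xy^2,y^3)\big)\#kD$, where $D$ is diagonalizable
and $x,y$ are weight vectors.
\item Its quiver consists of an oriented cycle with arrows $t$ and, at each vertex of the
cycle, one further arrow to a sink, and the only relations are $t^4=0$.
\end{enumerate}
\end{lem}
\begin{proof}
In (a), a component of the separated quiver properly contains a cycle. In the other cases
we use (A3).

(b) Grade $A/J^3$ by path length. Put the dimensions $1,2,1$ on all vertices of three
consecutive layers of the covering. There are $r=4n-\dim J^2/J^3$ quadratic relations, so
the Tits form has the value $6n-8n+r<0$.

(c) Use the $\Z^2$-grading by the degrees in $x$ and $y$. Three consecutive layers of a
component of the covering have vertices $a_i,b_i,c_i$ ($i\in\Z$) and arrows
$a_i\to b_i,b_{i+1}$ and $b_i\to c_i,c_{i+1}$. There is one relation from $a_i$ to each of
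$c_{i+1}$ and $c_{i+2}$. Take the dimensions
\[(a_0,a_1,a_2)=(4,4,2),\quad(b_{-2},\dots,b_3)=(1,3,6,6,3,1),\quad(c_{-1},c_0,c_1)=(2,4,4).\]
The value is $164-184+16=-4$.

(d) The covering for the grading by path length contains a path
$v_1\to v_2\to v_3\to v_4$ and arrows $v_i\to w_i$, without relations. For the dimensions
$v=(2,4,4,2)$ and $w=(1,2,2,1)$ the value is $50-52=-2$.
\end{proof}

From now on, groups are finite group schemes unless they are standard algebraic groups,
subgroups are closed subgroup schemes, and $|G|=\dim kG$. We write $C_2$ for the constant
group of order two, and we call $G$ \emph{non-wild} if $\cB_0(G)$ is not wild. This
property passes to factor groups. We recall three facts.
\begin{enumerate}[label=(G\arabic*)]
\item We have $G=G^0\rtimes G(k)$. The group $G$ is linearly reductive if and only if $G^0$
is diagonalizable and $G(k)$ has odd order. Otherwise it contains $\alpha_2$ or $C_2$.
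Extensions of diagonalizable groups by unipotent groups split \cite[IV, \S\S2--3]{DG}.
By Clifford theory, the simple modules of a linearly reductive group have odd dimension.
So linearly reductive finite subgroups of $GL(2)$ are diagonalizable.
\item The kernel of the action of $G$ on $\cB_0(G)$ is $G_{lr}$, and
$\cB_0(G)\cong\cB_0(G/G_{lr})$ \cite[\S1]{F06}. Indeed, the idempotent integral of
$kG_{lr}$ is central in $kG$, and a subgroup acting trivially on a non-zero projective
module is linearly reductive.
\item The complexity $\cx(G)$ is the Krull dimension of $H^*(G,k)$. It is additive on
products, does not increase on passing to subgroups, and vanishes only for linearly
reductive groups. If $G$ has height one and Lie algebra $\fg$, it is the dimension of
$\V(\fg)=\{x\in\fg\mid x^{[2]}=0\}$ \cite{SFB}. If $G$ is non-wild, then $\cx(G)\leq2$
\cite{F07}. Hence every subgroup of a factor group of a non-wild group has complexity at
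most two.
\end{enumerate}

Let $O^2(N)$ be the smallest normal subgroup of $N$ with unipotent factor group. It is the
kernel of the action of $N$ on $kN/\bigcap_i\fa^i$, where $\fa$ is the augmentation ideal.
It is therefore normal in every group in which $N$ is normal. It follows that $O^2(N)$ has
no non-trivial unipotent factor group, that is, $H^1(O^2(N),k)=0$.

For a unipotent group $K$, let $\Phi(K)$ be the common kernel of the elements of
$H^1(K,k)=\Hom(K,\Ga)$. It too is normal in every group in which $K$ is normal. Since
$K/\Phi(K)$ embeds in a vector group, its group algebra is
\begin{equation}\label{frattini}
k[x_1,\dots,x_d]/(x_1^2,\dots,x_d^2),\qquad d=\dim H^1(K,k).
\end{equation}

\begin{lem}\label{unip}
Let $K$ be a unipotent normal subgroup of a non-wild group $G$. Then
$\dim H^1(K,k)\leq2$. If a subgroup $N\subseteq G$ acts trivially on $H^1(K,k)$, then
$O^2(N)$ centralizes $K$.
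\end{lem}
\begin{proof}
The first claim follows from \eqref{frattini} and (G3). For the second, $N$ acts trivially
on all radical layers of $kK$. So it acts on $kK$ through a unipotent factor group.
\end{proof}

\section{Simple infinitesimal groups of complexity two}
We first describe the Frobenius kernel $M$ of $SO(3)$. Its Lie algebra $\fm$ consists of
the symmetric matrices of trace zero and has dimension $5$. The derived algebra $\fs$
consists of those with zero diagonal. It is simple, and it is equivariantly isomorphic to
$L$ with the cross product. It generates $\fm$ as a restricted Lie algebra, and its
centralizer in $\fm$ is zero. So $\fm$ is simple as a restricted Lie algebra.

Write $L=W\perp k(1,1,1)$. The form on $W$ is alternating, and the stabilizer of $(1,1,1)$
in $SO(3)$ is $SL(W)$. For any point $g$ of $SO(3)$, the matrix $(g_{ij}^2)$ fixes
$(1,1,1)$. Hence the Frobenius morphism has image $SL(W)$, and
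\[SO(3)=M\cdot SL(W),\qquad SO(3)/M\cong SL(W^{[1]}),\]
where $W^{[1]}$ is the Frobenius twist.

The simple and projective $M$-modules are known, see \cite[\S2]{ABDF}. We include a proof
because we need to keep track of the action of $SO(3)$.

\begin{lem}\label{M}
\begin{enumerate}[label=(\alph*)]
\item The automorphism group scheme of $M$ is $SO(3)$.
\item The simple $M$-modules are $k$ and $L$, and $E:=H^1(M,L)\cong W^{[1]}$. The basic
algebra of $kM$ is $\Lambda(V)\#k\mu_2$, where $V=E^*$ and $\mu_2$ acts by scalars. In
particular $\cx(M)=2$.
\item The Yoneda products identify both $H^2(M,k)$ and $\Ext_M^2(L,L)$ with $S^2E$. The
map $\zeta\mapsto\zeta\cdot\id_L$ between them becomes a non-zero scalar.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Over any base ring, an automorphism of $M$ is determined by its restriction $g$ to
$\fs\cong L$. As $g$ preserves the cross product, $gg^{tr}=\det(g)\cdot1$. Taking
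determinants gives $\det g=1$. Conversely, $SO(3)$ acts on $M$ by conjugation.

(b) Taking diagonals gives $\fm/\fs\cong W^{[1]}$, and $M$ acts trivially on this module.
Since $\fm^M=0$, it embeds in $E=\Ext^1_M(k,L)\cong\Ext_M^1(L,k)$. The algebra $kM$ is
symmetric, because $M$ has no non-trivial characters. Thus the projective covers satisfy
$\dim P(k)\geq1+6+1$ and $\dim P(L)\geq3+2+3$. As $|M|=32=8+3\cdot8$, both bounds are
attained and there are no other simple modules. So $J^3=0$, and the arrows in either
direction between the two vertices form a copy of $V$. At each vertex the product is a
non-zero $SL(V)$-invariant bilinear form on $V$, hence the alternating form.

(c) The first claim follows from the presentation in (b). The map in the second claim is
$SL(E)$-equivariant, and it is injective since it is split by the trace of the
three-dimensional module $L$. Finally $\End_{SL(E)}(S^2E)=k$ by \cite[II.2.8]{Ja}.
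\end{proof}

The following estimate takes the place of a classification of simple Lie algebras.

\begin{lem}\label{rank}
Let $\fg$ be a restricted Lie algebra and $x\in\V(\fg)$. Then $\rk\ad x\leq\dim\V(\fg)$.
\end{lem}
\begin{proof}
Let $X$ be a complement of $\ker\ad x$. For $y$ in an open neighbourhood of $x$ we have
$X\cap\ker\ad y=0$. Since $y^{[2]}\in\ker\ad y$, such a $y$ belongs to $\V(\fg)$ as soon
as $y^{[2]}\in X$. So near $x$ the set $\V(\fg)$ is defined by $\dim\fg-\dim X$ equations.
\end{proof}

\begin{prop}\label{simple}
Let $\fn\neq0$ be a restricted Lie algebra with zero center, without non-zero abelian
restricted factor algebras, and with $\dim\V(\fn)\leq2$. Then $\fn\cong\fm$.
\end{prop}
\begin{proof}
The algebra $\fn$ has no non-zero solvable restricted factor algebras, and
$\mathfrak{gl}(2)$ is solvable. So $\fn$ acts trivially on every restricted module whose
composition factors have dimension at most two.

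We use induction on $\dim\fn$. Let $\fa$ be a minimal non-zero restricted ideal. If $\fa$
were abelian, then for $x\in\fa$ the element $x^{[2]}$ would be central and hence zero.
This would give $\dim\fa\leq2$, so that $\fa$ would be central. Thus $\fa$ is not abelian,
and by minimality it satisfies the hypotheses of the proposition. If $\fa\neq\fn$, then
$\fa\cong\fm$, and \ref{M}(a) shows that $\fn$ is the direct sum of $\fa$ and its
centralizer. The latter has complexity zero, so it is a torus and is central in $\fn$.
This is a contradiction. Hence $\fn$ is simple as a restricted Lie algebra.

As $\fn$ is not a torus, there is an element $0\neq x\in\V(\fn)$. By \ref{rank} its
centralizer $\fc$ has codimension $1$ or $2$. The restricted module coinduced from the
trivial $\fc$-module has dimension $2$ or $4$, and its invariants form a line. By the first
paragraph it has a composition factor of dimension three. Therefore $\fn$ is an irreducible
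subalgebra of $\mathfrak{sl}(3)$.

Not being nilpotent, $\fn$ contains a non-zero toral element, which we may take to be
$\mathrm{diag}(1,1,0)$. Let $\fn=\fn_0\oplus\fn_1$ be its eigenspace decomposition. The
restricted subalgebra generated by $\fn_1$ is a non-zero ideal, so it equals $\fn$. The
elements of $\fn_1$ are block matrices
\[(v,\phi):=\begin{pmatrix}0&v\\ \phi&0\end{pmatrix},\qquad v\in k^2,\ \phi\in(k^2)^*.\]
By irreducibility, $\fn_1$ projects onto both $k^2$ and $(k^2)^*$. For $X=(v,\phi)$ and
$Y=(u,\psi)$ we compute
\[[X^2,Y]+\phi(v)Y+\phi(u)X=\langle X,Y\rangle\,(0,\phi),
\qquad\langle X,Y\rangle:=\phi(u)+\psi(v).\]
Suppose that this pairing does not vanish on $\fn_1$. The elements outside its radical span
$\fn_1$, so $\fn_1$ is stable under both projections and has dimension $4$. Then
$\fn=\mathfrak{sl}(3)$, for which $\dim\V(\fn)=4$.

Hence $\fn_1$ is totally isotropic. It is therefore the graph of a non-degenerate symmetric
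bilinear form $\beta$ on $k^2$, and $\fn$ consists of self-adjoint maps for
$\beta\perp\langle1\rangle$. In an orthonormal basis we get $\fn\subseteq\fm$. The
subalgebra $[\fn,\fn]$ of $\fs$ is not solvable, so it equals $\fs$. Thus $\fn=\fm$.
\end{proof}

\begin{cor}\label{chief}
An infinitesimal minimal normal subgroup $N$ of a non-wild group $G$ is diagonalizable,
unipotent or isomorphic to $M$.
\end{cor}
\begin{proof}
By minimality $N$ has height one. The center of $\fn=\Lie N$ and the restricted subalgebra
generated by $[\fn,\fn]$ are $G$-stable. So $\fn$ is abelian or \ref{simple} applies. If
$\fn$ is abelian, the image of the $2$-map is $G$-stable, hence equal to $\fn$ or $0$.
\end{proof}

\section{Cores, McKay quivers and quadratic relations}
In this section $G$ is a group with a core $K$, and $H=G/K$. We put $I:=J(kK)\,kG$.

If $K$ has type (O), let $C$ be the kernel of $K\to M$. It is the center of $K$, so it is
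normal in $G$. By \ref{M}(a) we obtain a homomorphism $G\to SO(3)$, which makes $L$ a
$G$-module. For simple $M$-modules $S,T$ there is an exact sequence
\begin{multline}\label{five}
0\to\Ext^1_M(S,T)\to\Ext^1_K(S,T)\to H^1(C,k)\otimes\Hom_M(S,T)\\
\to\Ext^2_M(S,T)\to\Ext^2_K(S,T).
\end{multline}
It shows that $E=H^1(K,L)=H^1(M,L)$. As $H^1(K,k)=0$, it also identifies $H^1(C,k)$ with
$F\subseteq S^2E=H^2(M,k)$.

For both types, let $V=E^*$, so that the elements of $F$ are quadratic forms on $V$. Let
$R\subseteq V\otimes V$ be the annihilator of the preimage of $F$ in $E\otimes E$, and put
\[\Gamma:=T(V)/(R),\qquad Y:=(V\otimes V)/R.\]
Then $\dim Y=1+\dim F$. A vector $v\in V$ satisfies $v^2=0$ in $\Gamma$ if and only if all
forms in $F$ vanish at $v$. We set $\hH:=H$ in type (U) and $\hH:=H\times\mu_2$ in type
(O), where $\mu_2$ acts on $V$ by scalars.

\begin{lem}\label{graded}
The algebra $\gr_IkG$ is graded Morita equivalent to the factor algebra of $\Gamma\#k\hH$
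by a homogeneous ideal concentrated in degrees $\geq3$, and the trivial modules correspond.
In particular, $kG/I$ corresponds to $k\hH$, and the bimodules $I/I^2$ and $I^2/I^3$
correspond to $V\otimes k\hH$ and $Y\otimes k\hH$.
\end{lem}
\begin{proof}
Let $\Sigma$ be the sum of the simple $K$-modules, so $\Sigma=k$ or $\Sigma=k\oplus L$. It
is a $G$-module, and hence its annihilator $J(kK)$ is stable under the adjoint action of
$G$. Therefore $I$ is a nilpotent ideal with $I^i=J(kK)^ikG$. Since $kG$ is free over $kK$,
we have $\gr_IkG=\gr(kK)\otimes_{kK}kG$. A module over this algebra is a $G$-equivariant
$\gr(kK)$-module on which $K$ acts through the degree zero part. The functor
$\Hom_K(\Sigma,-)$ identifies these modules, compatibly with gradings, with the
$H$-equivariant modules over the basic algebra $\Delta$ of $\gr(kK)$.

The algebra $\Delta$ is generated in degrees $\leq1$. Its part of degree one is dual to
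$\Ext^1_K(\Sigma,\Sigma)$, and its part of degree two is dual to the kernel of the Yoneda
product of composable classes of degree one. This proves the lemma in type (U).

In type (O), apply \eqref{five} with $S=T=L$. The connecting map is
$\zeta\mapsto\zeta\cdot\id_L$ on $F$. By \ref{M}(c), $\Ext^1_K(L,L)=0$ and the kernel of
$S^2E\to\Ext^2_K(L,L)$ is again $F$. So $\Delta$ has two vertices, a space $V$ of arrows in
each direction, and the quadratic relations $R$ at both vertices. This means that $\Delta$
is an $H$-equivariant factor algebra of $\Gamma\#k\mu_2$, with equality in degrees $\leq2$.
\end{proof}

\begin{Def}
A finite subgroup of $GL(2)$ is \emph{thin} if it has a diagonalizable subgroup of index at
most two, not necessarily normal. The group $G$ with core $K$ is \emph{planar} if $H$ acts
faithfully on $E$ and is thin.
\end{Def}

By (G1), a thin group which is not diagonalizable has a unipotent subgroup of order two.

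\begin{lem}\label{thin}
Let $G$ be planar and let $U\subseteq H$ be unipotent of order two. Then $k$ is a direct
summand of $\ind_U^{\hH}k$, and $V$ is a projective $\hH$-module. Every indecomposable
projective $\hH$-module is free of rank one over $kU$.
\end{lem}
\begin{proof}
Let $D\subseteq\hH$ be diagonalizable of index two. As $D\cap U=1$, the multiplication
$D\times U\to\hH$ is an isomorphism of schemes. So $\ind_U^{\hH}k\cong kD$ as $D$-modules.
Its $D$-invariants form a line, on which the augmentation is non-zero. On the other hand,
$\ind_U^{\hH}k$ is isomorphic to the left ideal of right $U$-invariants of $k\hH$. This
ideal contains the left integrals of $k\hH$, because $U$ has no non-trivial characters. So
the line is $\hH$-invariant and splits the augmentation.

The module $V$ is two-dimensional and faithful for $U$, hence free over
$kU\cong k[t]/(t^2)$. By the first claim it is projective for $\hH$. Finally, $k\hH$ is the
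sum of the two-dimensional modules induced from the characters of $D$. These are projective
and hence free over $kU$.
\end{proof}

\begin{prop}\label{quiver}
Let $G$ be planar. Then the quiver of $kG$ is $2$-regular. More precisely:
\begin{enumerate}[label=(\alph*)]
\item If $H$ is diagonalizable, then $I=J(kG)$ and the quiver is the McKay quiver of $\hH$
relative to $V$.
\item Otherwise, the arrows are of two kinds, $t$ and $\beta$. At a vertex given by a
one-dimensional $\hH$-module, one arrow of each kind starts and one of each kind ends. All
arrows at the other vertices are of kind $\beta$. The basic algebra of $kG/I^2$ is the
string algebra whose relations are the paths $tt$, $\beta\beta$ and $\beta t\beta$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (a) is immediate from \ref{graded}. In (b), Lemma \ref{thin} shows that $k\hH$ is a
self-injective Nakayama algebra with $J^2=0$. Its simple modules are one-dimensional and
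non-projective, or two-dimensional and projective. This gives the arrows $t$.

The bimodule $V\otimes k\hH$ is induced from $V$ along the diagonal $\hH\to\hH\times\hH$.
So it is projective and injective. Hence its second Hochschild cohomology vanishes, and
$kG/I^2$ is the split extension of $kG/I$ by the projective bimodule $I/I^2$. The arrows
$\beta$ are generators of the indecomposable summands of this bimodule, and the stated
relations follow. There are $\dim\Hom_{\hH}(V\otimes S,T)$ of them from $S$ to $T$. The
projective module $V\otimes S$ has $\dim S$ indecomposable summands, so $\dim S$ arrows
$\beta$ start at $S$. Dually, $\dim S$ of them end at $S$.
\end{proof}

We now decide which planar groups are tame. Condition (ii) of Theorem A reads
\begin{equation}\label{star}
\dim F\leq1,\text{ and $\phi^2\notin F$ for every special vector $\phi\in E$.}\tag{$*$}
\end{equation}

\begin{prop}\label{sufficient}
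If $G$ is planar and satisfies \eqref{star}, then every block of $kG$ is tame.
\end{prop}
\begin{proof}
By \ref{quiver} all blocks are representation-infinite. By (A2) and \ref{graded} it
suffices to show that $(\Gamma/\Gamma_{\geq N})\#k\hH$ is non-wild for all $N$. Write
$F=kq$, where $q=0$ is allowed. There are three cases.

\emph{Case 1: $H$ is not diagonalizable.} Choose $U$ as in \ref{thin}, write
$kU=k[t]/(t^2)$, and let $\phi$ span $E^U$. Since $q$ is not a non-zero multiple of
$\phi^2$, it has a zero $y$ outside $\ker\phi=V^U$. Then $y$ and $t.y$ form a basis of $V$.
So $\Gamma\#kU$ is generated by $y$ and $t$, and $y^2=t^2=0$. Its truncations are therefore
factor algebras of string algebras $k\langle y,t\rangle/\big((y^2,t^2)+(y,t)^m\big)$. The
claim follows from (A4), (A5) and \ref{thin}.

In the remaining cases $H$ is diagonalizable. Let $x,y$ be a basis of $V$ with
$\hH$-weights $\chi_1,\chi_2$, and let $x^*,y^*$ be the dual basis. The form $q$ is zero or
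a weight vector.

\emph{Case 2: $q$ is zero or not a square.} We may assume that $q\in kx^*y^*$. If
$\chi_1=\chi_2$, this is achieved by a change of basis. If $\chi_1\neq\chi_2$, it holds
because the weight of $x^*y^*$ differs from those of $x^{*2}$ and $y^{*2}$. Then
$x^2=y^2=0$ in $\Gamma$. So the truncations of $\Gamma\#k\hH$ are factor algebras of string
algebras on the McKay quiver.

\emph{Case 3: $q=\phi^2\neq0$.} By \eqref{star}, $\phi$ is not a weight vector. After
rescaling we have $\phi=x^*+y^*$, and $\chi_1-\chi_2$ has order two. The space $R$ is
spanned by $xx+yy$ and $xy+yx$. These are the two homogeneous components of $a^2$, where
$a=x+y$. Let $e_\chi$ be the primitive idempotents of $k\hH$. Then
\[xe_\chi=e_{\chi+\chi_1}ae_\chi,\qquad ye_\chi=e_{\chi+\chi_2}ae_\chi.\]
So $\Gamma\#k\hH$ has the following presentation. The vertices are the characters of $\hH$
modulo $\chi_1-\chi_2$. At each vertex there is a special loop $\epsilon$, which generates
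the span of the two idempotents belonging to that vertex. There is one ordinary arrow $a$
from $\chi$ to $\chi+\chi_1$, and the zero relations are $aa=0$. Truncation only adds the
relations $a\epsilon a\cdots\epsilon a=0$ with $N$ factors $a$. The result is a clannish
algebra, and (A4) applies.
\end{proof}

\begin{prop}\label{necessary}
If $G$ is planar and does not satisfy \eqref{star}, then $\cB_0(G)$ is wild.
\end{prop}
\begin{proof}
Let $A$ be the basic algebra of $\cB_0(G)$ and $n$ the number of its vertices. We also
write $I$ for the corresponding ideal of $A$.

Let $H$ be diagonalizable, so that $I=J$. The algebra $A/J^3$ is determined by the quiver
and the quadratic parts of the relations. By \ref{graded} it is a block of
$(\Gamma/\Gamma_{\geq3})\#k\hH$. If $\dim F\geq2$, then $\dim J^2/J^3=n\dim Y\geq3n$, and
\ref{wild}(b) applies. Otherwise there is a basis $x,y$ of weight vectors with $F=ky^{*2}$.
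Then $\Gamma=k[x,y]/(x^2)$, and \ref{wild}(c) applies.

Now let $H$ be non-diagonalizable. We claim that, for a suitable $U$ as in \ref{thin}, the
$kU$-module $Y$ is not cyclic. This is clear if $\dim F\geq2$. Otherwise $\phi^2\in F$ for
some $U$ and some $0\neq\phi\in E^U$. Then $Y^*\subseteq E\otimes E$ contains two
independent $U$-invariants, namely $\phi\otimes\phi$ and a generator of the kernel of
$E\otimes E\to S^2E$. This proves the claim.

For every simple $\hH$-module $S$, the top of $Y\otimes S$ has length at least two. If
$\dim S=1$, this holds because the indecomposable projective modules are cyclic over $kU$.
If $\dim S=2$, then $Y\otimes S$ is projective of dimension at least $4$. By \ref{graded},
the top of the bimodule $I^2$ therefore satisfies
\begin{equation}\label{top}
\dim I^2/(JI^2+I^2J)\geq2n.
\end{equation}
Lift the arrows of \ref{quiver}(b) to $A$, so that $\beta\in I$ and $tt\in I^2$. Let $n_1$
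be the number of arrows $t$. We have $n_1\geq1$, since the trivial module is a vertex.
There are $n_1$ paths of each of the shapes $t\beta$, $\beta t$ and $\beta t\beta$.

Every path of length $\geq3$ lies in $JI^2+I^2J$, except possibly those of shape $t\beta t$
or $\beta t\beta$. The paths $t\beta t$ are linearly independent modulo $I^2$. Hence
$I^2\cap J^3$ is contained in the sum of $JI^2+I^2J$ and the span of the paths
$\beta t\beta$. By \eqref{top}, the image of $I^2$ in $J^2/J^3$ has dimension at least
$2n-n_1$. The $2n_1$ paths $t\beta$ and $\beta t$ are independent modulo $I^2+J^3$. Thus
$\dim J^2/J^3\geq2n+n_1$, and \ref{wild}(b) applies.
\end{proof}

\section{Finite group schemes with tame principal block}
It remains to show that the planar groups account for all non-constant tame groups. We call
$P\rtimes\mu_n$ \emph{uniserial} if $P$ is unipotent, $\dim H^1(P,k)=1$ and $\mu_n$ acts
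faithfully on $H^1(P,k)$. Then $kP=k[t]/(t^{|P|})$ for a weight vector $t$. So
$k(P\rtimes\mu_n)$ is given by an oriented cycle with $n$ arrows $t$ and the relations
$t^{|P|}=0$, and it is representation-finite.

\begin{prop}\label{structure}
A non-wild group $G$ with $G_{lr}=1$ is constant, uniserial or planar.
\end{prop}
\begin{proof}
We use induction on $|G|$ and may assume that $G^0\neq1$.

\medskip\noindent
\emph{Step 1. Let $G'$ be a factor group of $G$ with a core $N$, and let $H=G'/N$. Assume
that either $N=M\subseteq G'\subseteq SO(3)$, or $N=\alpha_2\times\alpha_2$ and $H$ acts
faithfully and irreducibly on $E$. Then $H$ is thin.}

In both cases $H\subseteq GL(V)$. A Sylow $2$-subgroup $S$ of $G'(k)=H(k)$ is elementary
abelian, and it centralizes a subgroup $\alpha_2$ of $N$. Indeed, in the first case $S$
lies in a root subgroup of $SL(W)$, and in the second case it fixes a non-zero vector of
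$V=\Lie N$. By (G3), $|S|\leq2$. So $H(k)$ has a subgroup of odd order and index at most
two. If $H^0$ is diagonalizable, it follows from (G1) that $H$ is thin. We therefore assume
that $H^0$ is not diagonalizable.

We claim that $\hH$ contains a central subgroup $\mu_2$ which acts on $V$ faithfully by
scalars. In the first case this holds by definition. In the second case, suppose that
$\fh=\Lie H\neq0$ does not contain the identity matrix. For $x\in\fh$ we have
$\det(x)\cdot1=x^2+\mathrm{tr}(x)x\in\fh$, so all elements of $\fh$ are singular. The
non-zero elements of a linear space of singular $2\times2$-matrices have a common kernel or
a common image. Then $V^{\fh}$ or $\fh V$ is an $H$-stable line, a contradiction.

Let $B=\cB_0(\hH)\cong\cB_0(H)$, and let $B'$ be the sum of the blocks of $k\hH$ on which
$\mu_2$ acts non-trivially. The bimodule $V\otimes k\hH$ only links blocks with different
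$\mu_2$-weights. Lifting idempotents, we see from \ref{graded} that $kG'/I^2$ has a factor
algebra which is Morita equivalent to
\[\begin{pmatrix}B&0\\ V\otimes B&B'\end{pmatrix}.\]
Let $T$ be the block of this algebra that contains $B$. It is non-wild, and its quiver
properly contains that of $B$. By \ref{wild}(a) the quiver of $B$ is not $2$-regular, so
$H/H_{lr}$ is not planar. Neither is it constant. By induction, $H/H_{lr}=P\rtimes\mu_n$ is
uniserial. If $|P|=2$, the preimage of $\mu_n$ in $H$ is linearly reductive of index two,
and $H$ is thin.

Suppose that $|P|\geq4$. The diagonalizable group $H_{lr}$ consists of scalars, since
otherwise $H^0$ would preserve its two weight lines. So $P\subseteq PGL(V)$ acts faithfully
on $\End(V)$. The augmentation ideal of the subgroup of order two of $P$ generates the
ideal $(t^{|P|/2})$ of $kP$. Hence $t^{|P|/2}$ acts non-trivially on a four-dimensional
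space, which forces $|P|=4$.

Let $\tilde P$ be the preimage of $P$ in $H$. It acts irreducibly on $V$, because otherwise
$P$ would embed in $\Ga$, contrary to \eqref{frattini}. The direct factor of $k\tilde P$
belonging to the character of $H_{lr}$ on $V$ has dimension $4$, so it is $\End(V)$. Thus
$V$ is projective for $\tilde P$. As $\hH/\tilde P$ is linearly reductive, $V$ is a simple
projective $\hH$-module.

The simple $B$-modules $\chi$ are one-dimensional, so all $V\otimes\chi$ are simple and
projective. Consequently only simple blocks of $B'$ occur in $T$. Since $V\otimes B$ is a
free right $B$-module, it is then a projective bimodule, with one generator for each $\chi$.
So the basic algebra of $T$ is as in \ref{wild}(d), a contradiction. This completes Step 1.

\medskip\noindent
\emph{Step 2. If some factor group of $G$ has a normal subgroup isomorphic to $M$, then $G$
is planar.}

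By \ref{M}(a) there is a homomorphism $G\to SO(3)$ whose image $G'$ contains $M$. Let $C$
be its kernel and $K$ the preimage of $M$. By Step 1, $G'$ is planar. So the quiver of
$\cB_0(G')$ is a $2$-regular subquiver of the quiver of $\cB_0(G)$, and by \ref{wild}(a)
they coincide. Therefore $C$ acts trivially on all composition factors of the faithful
$G$-module $\cB_0(G)$, and $C$ is unipotent.

Since $M$ has no non-trivial unipotent factor group, $K=O^2(K)\,C$. Hence
\[K/(O^2(K)\cap C)\cong M\times K/O^2(K).\]
As $\cx(M)=2$, it follows from (G3) that $K=O^2(K)$, that is, $H^1(K,k)=0$. The group $K$
acts on $H^1(C,k)$ through $M$. This action is trivial, since $\dim H^1(C,k)\leq2$. By
\ref{unip}, $C$ is central in $K$. Thus $K$ is a core of type (O) with $G/K=G'/M$, and $G$
is planar.

\medskip\noindent
\emph{Step 3. In the remaining case, $G$ is uniserial or planar.}

Let $K$ be the largest unipotent normal subgroup of $G$, and put $E=H^1(K,k)$ and $H=G/K$.
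By \ref{chief}, a minimal normal subgroup of $G$ inside $G^0$ is unipotent. So $K^0\neq1$,
and $1\leq\dim E\leq2$.

We show that $H$ acts faithfully on $E$. Otherwise, let $N/K$ be a minimal normal subgroup
of $H$ that acts trivially. It is not unipotent. So $N':=O^2(N)$ satisfies $N=N'K$, and
$N'$ centralizes $K$ by \ref{unip}. The group $Z=N'\cap K$ is normal in $G$ and central in
$N'$, and $N'/Z\cong N/K$.

If $N/K$ is linearly reductive, then $H^1(Z,k)\cong H^1(N',k)=0$. So $Z=1$ and
$N'\subseteq G_{lr}$, a contradiction. If it is not, then by \ref{chief} it is \'etale, and
hence a product of non-abelian finite simple groups of even order. By the theorems of
Burnside and Brauer--Suzuki it contains a Klein four group. Moreover $(N')^0\subseteq Z$ is
central in $N'$, so it is a unipotent direct factor of $N'$ and must be trivial. Thus $Z$
is \'etale and $K/Z\neq1$. Now $N/Z=K/Z\times N'/Z$ has complexity at least three, contrary
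to (G3). So $H\subseteq GL(E)$.

If $\dim E=1$, then $G$ is uniserial. Let $\dim E=2$, so that $K$ is a core. If $E$ is
reducible, then $H$ is triangular and has no non-trivial unipotent normal subgroup. So it
is diagonalizable, and $G$ is planar.

Let $E$ be irreducible and put $\bar K=K/\Phi(K)$. If $\bar K$ were \'etale, then $K(k)$
would map onto it. The augmentation ideal of $K(k)$ would then map onto $J(kK)/J(kK)^2$,
which gives $K=K(k)$, a contradiction. So the Frobenius kernel $\bar K_1$ is non-trivial.
Then $H^1(\bar K/\bar K_1,k)$ is a proper submodule of $E$ and hence zero. It follows that
$\bar K=\bar K_1=\alpha_2\times\alpha_2$. Step 1, applied to $G/\Phi(K)$, shows that $H$ is
thin.
\end{proof}

\begin{proof}[Proof of Theorem A]
By (G2) we may assume that $G_{lr}=1$. Constant groups are covered by \cite{BD}. If $G$ is
not constant and $\cB_0(G)$ is tame, then $G$ is planar by \ref{structure} and satisfies
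\eqref{star} by \ref{necessary}. The converse is \ref{sufficient}.
\end{proof}

The tame finite $2$-groups are those whose abelianization is a Klein four group. This
characterization extends to all unipotent group schemes.

\begin{cor}
A unipotent group $K$ is tame if and only if $K/[K,K]$ is one of $C_2\times C_2$,
$\alpha_2\times C_2$, $\alpha_2\times\alpha_2$ and $\alpha_4$.
\end{cor}
\begin{proof}
A unipotent group of order $4$ with two-dimensional $H^1$ embeds in $\Ga^2$, and it is
determined by the Frobenius operator on $H^1$. There are four such operators up to
isomorphism, and they give the four listed groups.

We may assume that $\dim H^1(K,k)=2$. Then $K$ is planar with $H=1$. The squares form a
plane in $S^2E$, so \eqref{star} says that $F$ contains no non-zero square. This means that
$k[t]/(t^3)$ is not a factor algebra of $kK$. The group algebra of $K/[K,K]$ has the form
$k[x,y]/(x^{2^a},y^{2^b})$, so the condition is equivalent to $a=b=1$.
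\end{proof}

\begin{example}\label{examples}
\begin{enumerate}[label=(\roman*)]
\item For every thin $H\subseteq GL(2)$, the group $(\alpha_2\times\alpha_2)\rtimes H$ is
tame. So is the preimage in $SO(3)$ of every thin subgroup of $SO(3)/M$. In both cases
$F=0$. Examples of thin groups are the monomial groups $D\rtimes C_2$, the triangular
groups $\alpha_2\rtimes D$ with $D$ diagonal, and the irreducible group of height one whose
Lie algebra consists of the symmetric $2\times2$-matrices.
\item For $r\geq1$, consider the restricted Lie algebra generated by $a,b,c$ subject to
\[[a,b]=c,\quad[c,a]=a,\quad[c,b]=b,\quad a^{[2]^2}=b^{[2]^2}=(c^{[2]}+c)^{[2]^r}=0.\]
It defines a core of type (O) with $\dim F=1$. The maximal torus of $SL(W)$ acts on it and
fixes its center. So $F=kx^*y^*$, and the group is tame.
\item Let $\fg$ have the basis $h,x,y,z$, with $x,z$ central and
\[[h,y]=y,\quad h^{[2]}=h,\quad x^{[2]}=y^{[2]}=z,\quad z^{[2]}=0.\]
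The ideal spanned by $x,y,z$ defines a core $K$ with $H=\mu_2$ and $F=k(x^*+y^*)^2$. So the
restricted enveloping algebra of $\fg$ is tame, whereas $kK\cong k[x,u]/(x^4,u^2)$ is wild.
\end{enumerate}
\end{example}

\section{Domestic group schemes and their Auslander-Reiten quivers}
A planar tame group has at least the one-parameter families that come from the cycles of
its separated quiver. We show that it has exponentially many further families unless $H$ is
diagonalizable and $F=0$.

\begin{lem}\label{growth}
Let $G$ be planar and satisfy \eqref{star}. If $H$ is diagonalizable and $F=0$, then every
block of $kG$ is domestic. Otherwise $\cB_0(G)$ is not of polynomial growth.
\end{lem}
\begin{proof}
In the first case $\Gamma=\Lambda(V)$. So $kG$ is self-injective with $J^3=0$, and $J^2$
annihilates every non-projective indecomposable module. Now apply (A1) and \ref{quiver}.

Otherwise let $A$ be the basic algebra of $\cB_0(G)$, and consider the three cases in the
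proof of \ref{sufficient}. In Case 1 we use the string algebra $A/I^2$. In Case 2 we have
$q\neq0$, and we use the string algebra $A/J^3$, whose quadratic relations are $xx$ and
$yy$. In either algebra, the arrows $\gamma_1,\gamma_2$ ending and $\delta_1,\delta_2$
starting at the trivial module can be numbered so that $\gamma_1\delta_1$ and
$\gamma_2\delta_2$ are non-zero. The cycles of the separated quiver through the two copies
of this vertex give closed walks
\[\delta_1\cdots\delta_2^{-1}\qquad\text{and}\qquad\gamma_2^{-1}\cdots\gamma_1\]
in which direct and inverse letters alternate. All their concatenations are strings.

In Case 3 the algebra $A/J^3$ is clannish, with zero relations $aa$ and
$a\epsilon a\epsilon a$. At any vertex, all concatenations of the closed walks
$a\epsilon a^{-1}\epsilon$ and $a^{-1}\epsilon a\epsilon$ are admissible. In each case the
claim follows from (A4).
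\end{proof}

\begin{proof}[Proof of Theorem B]
Put $\bar G=G/G_{lr}$. If $\bar G$ is constant, the equivalence is known \cite{Sk}.
Otherwise, Theorem A and \ref{growth} show that each of (i) and (ii) holds if and only if
$\bar G$ is planar with $H$ diagonalizable and $F=0$. In type (U), the condition $F=0$
means that $\gr(kK)=\Lambda(V)$, that is, $|K|=4$. As the extension splits and $\bar G$ is
not constant, we obtain exactly the groups in (b). In type (O), it means that $K=M$. The
centralizer of $M$ then embeds in $H$ and acts trivially on $E$, so
$\bar G\subseteq SO(3)$. Up to conjugacy, $H$ is a subgroup $\mu_n$ of the diagonal torus
of $SL(E)$. We obtain exactly the groups in (c).

It remains to show that (iii) makes $kG$ domestic. Let $K\subseteq\bar G$ be a Sylow
$2$-subgroup in case (a) and the core in cases (b) and (c). Let $\tilde K$ be its preimage
in $G$. The trivial module is a summand of $\ind_{\tilde K}^Gk$. By (A5) it suffices to
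show that the blocks of $k\tilde K$ are domestic or representation-finite.

We apply Clifford theory to $G_{lr}\subseteq\tilde K$. The stabilizer of a simple
$G_{lr}$-module $S$ contains $\tilde K^0$ and acts projectively on $S$. The functor
$\Hom_{G_{lr}}(S,-)$ makes the blocks over $S$ Morita equivalent to a twisted group algebra
$A$ of the image $K'\supseteq K^0$ of this stabilizer in $K$. The algebra $A$ is
self-injective of dimension $|K'|$. Its modules are the modules of weight one for a central
extension of $K'$ by $\mathbb{G}_m$.

In cases (a) and (b) we have $\dim A\leq4$. So $A$ is a Nakayama algebra, or it is local
with $J^3=0$ and $\dim J/J^2=2$ and hence domestic. In case (c) we have $K'=M$. There is no
simple $A$-module of dimension two, because every homomorphism $M\to PGL(2)$ is trivial. If
there is one of dimension $d=1$ or $3$, then $M\to PGL(d)$ lifts to $SL(d)$. The central
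extension then splits, and $A\cong kM$ is domestic. Otherwise all simple $A$-modules have
dimension at least four. The basic algebra of $A$ then has dimension at most $32/16=2$ and
is representation-finite.
\end{proof}

Since $kG$ is representation-finite whenever $\cB_0(G)$ is \cite{FV}, Theorem B lists all
finite group schemes with domestic group algebra. We close with the counterpart of the
description of Auslander-Reiten components in \cite{K2}.

\begin{rmk}
Let $G$ be one of the groups in (b) or (c), and let $\mu_m$ be the image of $\hH$ in
$PGL(V)$. Then $m$ is the order of $\chi_1-\chi_2$. So every component $Q$ of the separated
McKay quiver of $\hH$ is a cycle with $2m$ vertices and alternating orientation. The
algebra $kG$ is self-injective with socle $J^2$, and $kG/J^2$ is stably equivalent to the
path algebra of the separated quiver. By \cite[X.1, X.2]{ARS}, the stable Auslander-Reiten
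quiver of $G$ has, for each $Q$, one Euclidean component $\Z[Q]$ and one family of tubes
indexed by a projective line. Two of these tubes have rank $m$ and the others have rank
one. The ranks are thus the orders of the stabilizers of $\mu_m$ on $\mathbb{P}(V)$. For
odd $m$ they are the ramification indices of $\mathbb{P}(V)\to\mathbb{P}(V)/\mu_m$.
\end{rmk}

\end{document}
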